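\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\,d}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\Div}{\operatorname{div}}

\title{{\Large\bf An Elementary Proof of Physical-Space Scarring\\ in Generic Bunimovich Stadia}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li and Liu proved that almost every Bunimovich stadium has a sequence of Dirichlet eigenfunctions whose mass fails to equidistribute in physical space. We give a short, self-contained proof of their theorem. It uses neither Hassell's non-QUE theorem, nor semiclassical measures, nor billiard dynamics, and it has no case distinction.

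The proof compares two sums over a spectral window of fixed width. An exact identity in the rectangle bounds the first from below, and the min--max principle bounds the second from above on average over the stadia. The resulting observable depends only on the horizontal variable, and the region on which equidistribution fails is a vertical strip.
\end{abstract}

\section{Introduction}

Put $b\coloneqq\pi/2$. For $t>0$, consider the Bunimovich stadium
\[
S_t\coloneqq\Bigl\{z=(x,y):\ |y|<b,\ \ |x|<bt+\sqrt{b^2-y^2}\Bigr\},
\]
which consists of the rectangle $R_t\coloneqq(-bt,bt)\times(-b,b)$ and two semicircular caps. Let $H_t$ be the positive Dirichlet Laplacian on $S_t$. A sequence of normalized eigenfunctions $u_k$ is \emph{physically equidistributed} if the measures $|u_k|^2\dd z$ converge weakly to $|S_t|^{-1}\dd z$. Throughout, \emph{odd} means odd in the variable $x$.

The billiard flow in $S_t$ is ergodic \cite{Bunimovich}, so every eigenbasis has a density-one subsequence that equidistributes, even in phase space \cite{GL,ZZ}. O'Connor and Heller \cite{OH} and Zelditch \cite{Zelditch} explained how the bouncing-ball quasimodes could produce exceptions. Hassell \cite{Hassell} proved, by following the eigenvalues as $t$ varies, that quantum unique ergodicity (QUE) fails for almost every $t\in[1,2]$; see also \cite{MW}. Z.~Li and Zworski \cite{LZ} recently obtained eigenfunctions concentrating in the rectangle for almost every horizontal stretching of a stadium, a family in which the caps become elliptical.

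Tao asked whether equidistribution already fails in physical space \cite{Tao2007,Tao2008}. For almost every $t$ the answer is yes, and we know of two proofs. The first, by H.~Li and Liu \cite{LL}, starts from the two alternatives in Hassell's argument. One is handled by propagation of semiclassical measures at the boundary. The other is handled by a compactness argument and separate estimates for oscillating and evanescent modes. The second proof, by Han \cite{Han}, uses holomorphic functions on a twistor space to show that Liouville measure is the only invariant measure of an ergodic billiard with uniform projection. Han combines this with Bunimovich's ergodicity theorem, the invariance of semiclassical measures, and Hassell's theorem. The purpose of this note is to give a direct proof that needs none of these inputs.

\begin{theorem}\label{thm:main}
For Lebesgue almost every $t\in[1,2]$ there are a real function $Q\in C^\infty(\overline S_t)$ with $\int_{S_t}Q\dd z=0$ and normalized real eigenfunctions $u_k$ of $H_t$, with eigenvalues tending to infinity, such that
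\[
\int_{S_t}Q\,u_k^2\dd z\to\gamma>0.
\]
Along the same sequence,
\[
\int_A u_k^2\dd z\not\to\frac{|A|}{|S_t|}
\]
for a region $A\subseteq S_t$ whose relative boundary in $S_t$ is smooth. One may take $Q$ to depend on $x$ alone, and $A=S_t\cap\{|x|<\sigma\}$ for some $\sigma>0$.
\end{theorem}

This is \cite[Theorem 1.1]{LL}, with the form of $Q$ and $A$ specified. The proof sums over the odd eigenfunctions $\psi_j$ whose eigenvalues lie within a fixed distance of $n^2$. We construct a mean-zero function $q(x)$ supported in the rectangle and a function $p(x)\geq0$ of positive mean supported in the caps such that, for almost every $t$, there is an $M$ with
\[
\sum_j\int_{S_t}q\,\psi_j^2\dd z\geq\frac34
\qquad\text{and}\qquad
\sum_j\int_{S_t}p\,\psi_j^2\dd z\leq M
\]
for infinitely many $n$. The function $q-p/(2M)$ then has negative mean, but positive expectation in some eigenfunction from each of these windows. Beyond calculus and the basic spectral theory of $H_t$, including the min--max principle, we use only Fatou's lemma and Lebesgue's differentiation theorem for monotone functions.

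Several ideas are borrowed. The quasimodes and their spectral windows come from \cite{OH,Zelditch}. Averaging over $t$ by means of the speed of the eigenvalues is Hassell's idea, and we use it in a form close to \cite[\S6.1]{LZ}. An interior formula for this speed appears in the appendix to \cite{Hassell} by Hassell and Hillairet. Our deformation of the caps is a variational version of the Rellich--Morawetz multiplier method, which was applied to the stadium in \cite{BHW}. From \cite{LL} we take the use of a mean-zero horizontal observable to detect a vertical Fourier mode, and the layer-cake passage to a region. What appears to be new is the cap estimate in Lemma~\ref{lem:cap}, which replaces the microlocal analysis, the identity in Lemma~\ref{lem:identity}, which replaces the mode estimates, and the comparison of the two sums, which removes the dichotomy.

Section~\ref{sec:caps} proves the upper bound and Section~\ref{sec:rectangle} the lower bound. Section~\ref{sec:main} combines them.

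\section{Eigenvalue variation and mass in the caps}\label{sec:caps}

In this section we show that an eigenfunction with mass near the tips of the caps has a rapidly decreasing eigenvalue. Since a fast eigenvalue spends little time in a given window, this bounds the total mass that a window places near the tips.

The reflection $x\mapsto-x$ commutes with $H_t$. Let $\lambda_1(t)\leq\lambda_2(t)\leq\cdots$ be the eigenvalues of $H_t$ on odd functions, repeated according to multiplicity, and let $\psi_j=\psi_j(t)$ be any corresponding real orthonormal basis. No regularity of $\psi_j$ in $t$ is needed. The min--max principle states that
\begin{equation}\label{eq:minmax}
\lambda_j(t)=\min_V\ \max_{f\in V,\ \|f\|_2=1}\int_{S_t}|\nabla f|^2\dd z,
\end{equation}
where $V$ runs over the $j$-dimensional spaces of real odd functions in $H_0^1(S_t)$. The stadia increase with $t$, so each $\lambda_j$ is non-increasing. By Lebesgue's theorem, the set
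\[
T\coloneqq\{t\in(1,2):\text{every $\lambda_j$ is differentiable at $t$}\}
\]
has full measure in $[1,2]$. Moreover, $S_2$ lies in a $3\pi\times\pi$ rectangle, whose Dirichlet eigenvalues are $(m/3)^2+\ell^2$ with $m,\ell\geq1$. Hence
\begin{equation}\label{eq:count}
\#\{j:\lambda_j(2)\leq\Lambda\}\leq3\Lambda\qquad\text{for }\Lambda>0.
\end{equation}

\begin{lemma}\label{lem:cap}
Let $t\in T$. There are a smooth even function $p\colon\R\to[0,\infty)$ with $\int_{S_t}p(x)\dd z>0$ and a constant $C_t$ such that
\[
\lambda_j(t)\int_{S_t}p(x)\,\psi_j^2\dd z\leq C_t\bigl(1+|\lambda_j'(t)|\bigr)
\qquad\text{for every }j.
\]
\end{lemma}

\begin{proof}
We first construct a map that dilates the tips and fixes the flat sides. The flat sides lie in the disc $|z|\leq b\sqrt{t^2+1}$, while the tips have $|z|=b(t+1)$. Choose $r$ strictly between these two radii, and a smooth non-decreasing function $g$ that vanishes on $(-\infty,r^2]$ and is positive on $(r^2,\infty)$. Set
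\[
p(x)\coloneqq g(x^2),\qquad h(z)\coloneqq g(|z|^2),\qquad X(z)\coloneqq h(z)z,
\qquad\text{and}\qquad\Phi_s(z)\coloneqq z+sX(z).
\]
Then $0\leq p\leq h$, and $p>0$ near the tips. The Jacobian matrix of $X$ is symmetric and satisfies
\begin{equation}\label{eq:expanding}
DX=hI+2g'(|z|^2)\,zz^{\mathsf T}\geq hI.
\end{equation}
For $s\geq0$, the radial map $\Phi_s$ is a diffeomorphism of $\R^2$ commuting with the reflection. There is an $L>0$ such that
\begin{equation}\label{eq:inclusion}
\Phi_s(S_t)\subseteq S_{t+Ls}\qquad\text{for all small }s>0.
\end{equation}
Indeed, $\Phi_s$ fixes the points with $|z|\leq r$. The compact set $\overline S_t\cap\{|z|\geq r\}$ misses the flat sides, so it lies in $\{|y|\leq b-2\delta\}$ for some $\delta>0$. Its points move by $O(s)$, and the function $|x|-\sqrt{b^2-y^2}$ is Lipschitz on $\{|y|\leq b-\delta\}$. This gives \eqref{eq:inclusion}.

Next we transport test functions. Let $J_s\coloneqq\det(I+sDX)$. By \eqref{eq:inclusion}, the map $f\mapsto(J_s^{-1/2}f)\circ\Phi_s^{-1}$, followed by extension by zero, sends odd functions in $H_0^1(S_t)$ to odd functions in $H_0^1(S_{t+Ls})$. It preserves the $L^2$ norm. By a change of variables, the image of $f$ has Dirichlet energy
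\begin{align*}
E_s[f]&=\int_{S_t}\Bigl|(I+sDX)^{-1}\bigl(\nabla f-\tfrac12f\,\nabla\log J_s\bigr)\Bigr|^2\dd z\\
&=E_0[f]+sB[f]+O\bigl(s^2\|f\|_{H^1}^2\bigr).
\end{align*}
Since $\log J_s=s\Div X+O(s^2)$ together with its derivatives, the first-order term is
\[
B[f]=-2\int_{S_t}(DX\,\nabla f)\cdot\nabla f\dd z+\frac12\int_{S_t}f^2\,\Delta\Div X\dd z.
\]
Here we used $-\int f\,\nabla f\cdot\nabla F=\frac12\int f^2\Delta F$, valid for $f\in H_0^1(S_t)$ and smooth $F$.

Now let $u=\psi_j$ and $\lambda=\lambda_j(t)$. Testing the eigenvalue equation against $hu$ gives $\int h|\nabla u|^2=\lambda\int hu^2+\frac12\int u^2\Delta h$. Together with \eqref{eq:expanding} and $p\leq h$, this yields
\begin{equation}\label{eq:B}
B[u]\leq-2\lambda\int_{S_t}p\,u^2\dd z+C,
\qquad C\coloneqq\max_{\overline S_t}\bigl|\Delta(\tfrac12\Div X-h)\bigr|.
\end{equation}

It remains to show that
\begin{equation}\label{eq:speed}
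L\lambda_j'(t)\leq B[u],
\end{equation}
for then $2\lambda\int pu^2\leq C+L|\lambda_j'(t)|$, with $C$ and $L$ independent of $j$. Let $i$ be the least index with $\lambda_i(t)=\lambda$. The non-negative function $\lambda_j-\lambda_i$ vanishes at $t$, so $\lambda_i'(t)=\lambda_j'(t)$. Let $V$ be the $i$-dimensional space spanned by $\psi_1,\dots,\psi_{i-1},u$, and choose $\kappa>0$ with $\lambda_m(t)\leq\lambda-\kappa$ for all $m<i$. Write a unit vector of $V$ as $f=\alpha u+w$ with $w\perp u$, so that $\alpha^2=1-\|w\|_2^2$. Since $B$ is a quadratic form and $V$ is finite-dimensional,
\[
E_0[f]\leq\lambda-\kappa\|w\|_2^2
\qquad\text{and}\qquad
B[f]\leq B[u]+C_V\|w\|_2
\]
for some constant $C_V$. As $C_Vs\|w\|_2-\kappa\|w\|_2^2\leq C_V^2s^2/(4\kappa)$, applying \eqref{eq:minmax} to the transported space gives
\[
\lambda_i(t+Ls)\leq\max_{f\in V,\ \|f\|_2=1}E_s[f]\leq\lambda_i(t)+sB[u]+O_V(s^2).
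\]
Subtract $\lambda_i(t)$, divide by $s$, and let $s\downarrow0$. This proves \eqref{eq:speed}, and hence the lemma.
\end{proof}

Fix $K>0$; its value will be chosen in the next section, independently of $t$. For integers $n\geq1$, define the window
\[
\W_n(t)\coloneqq\{j:|\lambda_j(t)-n^2|\leq K\}.
\]

\begin{proposition}\label{prop:upper}
For almost every $t\in T$, the function $p$ of Lemma~\ref{lem:cap} satisfies
\[
\liminf_{n\to\infty}\sum_{j\in\W_n(t)}\int_{S_t}p(x)\,\psi_j^2\dd z<\infty.
\]
\end{proposition}

\begin{proof}
Consider the measurable function
\[
F_n(t)\coloneqq\sum_{j\in\W_n(t)}\bigl(1+|\lambda_j'(t)|\bigr),\qquad t\in T.
\]
For each $j$, the set of $t\in[1,2]$ with $j\in\W_n(t)$ is an interval, on which the monotone function $\lambda_j$ drops by at most $2K$. The integral of $1+|\lambda_j'|$ over this interval is therefore at most $1+2K$. The interval is empty unless $\lambda_j(2)\leq n^2+K$, so \eqref{eq:count} gives
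\[
\int_TF_n(t)\dd t\leq3(1+2K)(n^2+K).
\]
By Fatou's lemma, $\liminf_n n^{-2}F_n(t)<\infty$ for almost every $t$. By Lemma~\ref{lem:cap}, the sum in the statement is at most $C_tF_n(t)/(n^2-K)$ once $n^2>K$.
\end{proof}

\section{An exact identity in the rectangle}\label{sec:rectangle}

This section holds for every $t\in[1,2]$. We exhibit one mean-zero observable whose expectation in any odd eigenfunction is the sum of the squared overlaps with the bouncing-ball quasimodes.

Fix a real odd function $\chi\in C_c^\infty((-1,1))$ with $\|\chi\|_2=1$, and set
\[
K\coloneqq2\|\chi''\|_2
\qquad\text{and}\qquad
q(x)\coloneqq4(\chi*\chi)(2x).
\]
The function $q$ is smooth, even, and supported in $(-1,1)\subseteq(-bt,bt)$. Since $\int\chi=0$,
\begin{equation}\label{eq:mean-zero}
\int_{S_t}q(x)\dd z=2\pi\Bigl(\int_\R\chi\dd x\Bigr)^2=0.
\end{equation}
The functions $\varphi_\ell(y)\coloneqq\sqrt{2/\pi}\,\sin(\ell(y+b))$, $\ell\geq1$, form an orthonormal basis of $L^2(-b,b)$. For every $\eta\in C_c^\infty((-1,1))$, the product $\eta(x)\varphi_\ell(y)$ belongs to the domain of $H_t$, and
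\begin{equation}\label{eq:product}
H_t(\eta\varphi_\ell)=(-\eta''+\ell^2\eta)\varphi_\ell.
\end{equation}
In particular, the quasimodes $v_\ell\coloneqq\chi\varphi_\ell$ are odd unit vectors with $\|(H_t-\ell^2)v_\ell\|_2=K/2$.

\begin{lemma}\label{lem:identity}
Every real odd eigenfunction $u$ of $H_t$ satisfies
\[
\int_{S_t}q(x)\,u^2\dd z=\sum_{\ell\geq1}\langle u,v_\ell\rangle^2.
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the eigenvalue, and put $a_\ell(x)\coloneqq\int_{-b}^bu(x,y)\varphi_\ell(y)\dd y$ for $|x|<1$. Pairing \eqref{eq:product} with $u$ shows that $a_\ell''=(\ell^2-\lambda)a_\ell$ in the sense of distributions. Since $a_\ell$ is real and odd, it is a real multiple of $\sin\omega x$, $x$, or $\sinh\omega x$, with $\omega$ real. In all three cases,
\[
a_\ell(x)\,a_\ell(x')=a_\ell\Bigl(\frac{x+x'}2\Bigr)^2-a_\ell\Bigl(\frac{x-x'}2\Bigr)^2.
\]
Multiply by $\chi(x)\chi(x')$ and integrate. Because $\chi$ is odd, the substitution $x'\mapsto-x'$ shows that the two terms on the right, with their signs, contribute equally. Thus
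\[
\langle u,v_\ell\rangle^2
=2\iint\chi(x)\chi(x')\,a_\ell\Bigl(\frac{x+x'}2\Bigr)^2\dd x\dd x'
=\int_{-1}^1q(x)\,a_\ell(x)^2\dd x.
\]
Now sum over $\ell$, using Parseval's identity $\sum_\ell a_\ell(x)^2=\int_{-b}^bu(x,y)^2\dd y$ and dominated convergence.
\end{proof}

\begin{proposition}\label{prop:lower}
For every $t\in[1,2]$ and every $n\geq1$,
\[
\sum_{j\in\W_n(t)}\int_{S_t}q(x)\,\psi_j^2\dd z\geq\frac34.
\]
\end{proposition}

\begin{proof}
The odd unit vector $v_n$ can be expanded in the basis $\psi_j$, and
\[
\sum_{j\notin\W_n(t)}\langle\psi_j,v_n\rangle^2
\leq\frac1{K^2}\sum_j\bigl(\lambda_j(t)-n^2\bigr)^2\langle\psi_j,v_n\rangle^2
=\frac{\|(H_t-n^2)v_n\|_2^2}{K^2}=\frac14.
\]
Hence $\sum_{j\in\W_n(t)}\langle\psi_j,v_n\rangle^2\geq3/4$. By Lemma~\ref{lem:identity}, $\int q\,\psi_j^2\geq\langle\psi_j,v_n\rangle^2$ for each $j$.
\end{proof}

\section{From the two window estimates to the main theorem}\label{sec:main}

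We now subtract a small multiple of the cap observable from the rectangle observable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=2\|\chi''\|_2$ and fix $t$ as in Proposition~\ref{prop:upper}. There is an $M>0$ such that $\sum_{j\in\W_n(t)}\int p\,\psi_j^2\leq M$ for infinitely many $n$. Put $\varepsilon\coloneqq1/(2M)$. For these $n$, Proposition~\ref{prop:lower} gives
\[
\sum_{j\in\W_n(t)}\int_{S_t}(q-\varepsilon p)\,\psi_j^2\dd z\geq\frac34-\frac12>0,
\]
so at least one term is positive. Choosing one from each of these windows, we obtain normalized real eigenfunctions $u_k$, with eigenvalues tending to infinity, such that $\int(q-\varepsilon p)u_k^2>0$. Define
\[
\bar p\coloneqq\frac1{|S_t|}\int_{S_t}p\dd z>0
\qquad\text{and}\qquad
Q\coloneqq q-\varepsilon p+\varepsilon\bar p.
\]
Then $Q$ is a smooth even function of $x$, and $\int_{S_t}Q\dd z=0$ by \eqref{eq:mean-zero}. Also
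\[
\varepsilon\bar p<\int_{S_t}Q\,u_k^2\dd z\leq\max_{\overline S_t}Q.
\]
After passing to a subsequence, these integrals converge to some $\gamma\geq\varepsilon\bar p>0$.

To find the region, let $\rho\coloneqq b(t+1)$, and for $0<\sigma<\rho$ set
\[
A_\sigma\coloneqq S_t\cap\{|x|<\sigma\}
\qquad\text{and}\qquad
e_k(\sigma)\coloneqq\int_{A_\sigma}u_k^2\dd z-\frac{|A_\sigma|}{|S_t|}\in[-1,1].
\]
Integrate $Q(x)=Q(\rho)-\int_{|x|}^\rho Q'(\sigma)\dd\sigma$ against $u_k^2-|S_t|^{-1}$, which has integral zero. By Fubini's theorem,
\[
\int_{S_t}Q\,u_k^2\dd z=-\int_0^\rho Q'(\sigma)\,e_k(\sigma)\dd\sigma.
\]
If $e_k(\sigma)\to0$ for every $\sigma$, dominated convergence would give $\gamma=0$. Hence $e_k(\sigma)\not\to0$ for some $\sigma$, and we take $A=A_\sigma$. Its relative boundary in $S_t$ consists of two vertical segments.
\end{proof}

\begin{remark}
Since QUE implies physical equidistribution, the argument also reproves Hassell's theorem that almost every Dirichlet stadium fails QUE. Like the proofs in \cite{LL,Han}, it gives no information about a prescribed value of $t$, and it does not show that the eigenfunctions concentrate in $R_t$.
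\end{remark}

\end{document}
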